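\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Surv}{\mathcal S}
\newcommand{\PS}{\mathbb P^{\mathcal S}}
\newcommand{\ES}{\mathbb E^{\mathcal S}}
\newcommand{\F}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\ra}{\mathrm a}
\newcommand{\ru}{\mathrm u}
\newcommand{\rv}{\mathrm v}
\newcommand{\rw}{\mathrm w}
\newcommand{\rz}{\mathrm z}
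\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma_{\mathrm a}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Mom}[1]{\textup{(M$_{#1}$)}}
\newcommand{\Dom}[1]{\textup{(D$_{#1}$)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{Fluctuations of the two urn model\\ under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two urn model, the balls of one urn are drawn without replacement and their offspring are collected in a second urn, after which the urns change roles. Kolesko and Sava-Huss obtained a trichotomy for the number $B_j(n)$ of balls of color $j$ produced in $n$ draws, assuming $2+\delta$ moments, simple subdominant eigenvalues and a nondegeneracy condition. We remove all three hypotheses. The Gaussian regimes need only second moments. The third regime needs a moment of an explicit order below two, and there the expansion holds almost surely. We give necessary and sufficient conditions, color by color, for fluctuations of order at most $\sqrt n$, and for almost sure bounds of order $n^{1/p}$ with $1<p<2$. Finally, we extend the trichotomy to the whole domain of attraction of an $\alpha$-stable law, $1<\alpha\le2$. The phase transition then moves from $\sqrt\rho$ to $\rho^{1/\alpha}$, where $\rho$ is the spectral radius of the mean replacement matrix.
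\end{abstract}

\section{Introduction}

\textbf{Background on urns and branching processes.}
The composition of an irreducible generalized P\'olya urn grows linearly along the Perron--Frobenius eigenvector of the mean replacement matrix. Depending on the other eigenvalues, the deviations from this line are Gaussian of order $\sqrt n$, Gaussian with a logarithmic correction, or of a larger polynomial order. Janson \cite{Jan} proved this under second moments and for any Jordan structure, using the embedding of Athreya and Karlin \cite{AK}. For multitype Galton--Watson processes such results go back to Kesten and Stigum \cite{KeSt2}; see also \cite{As77}. They were extended to processes counted with a characteristic in \cite{IKM,KSchar} and, most recently, in \cite{KKM}.

Without second moments, Heyde \cite{Hey} found stable fluctuations of the Galton--Watson martingale, and Asmussen \cite{As76} characterized its almost sure rates of convergence by moment conditions; see also \cite{XLL} for rates in the multitype case. A threshold that depends on the index of stability was found by Marks and Mi\l o\'s \cite{MM} for branching Ornstein--Uhlenbeck particles, and by Ren, Song, Sun and Zhao \cite{RSSZ} for superprocesses.

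\textbf{The model and earlier results.}
The following model is due to Kolesko and Sava-Huss \cite{KS}. Let $L$ be a random $J\times J$ matrix with independent $\N_0^J$-valued columns $L^{(i)}$, $i\in[J]=\{1,\dots,J\}$, and finite mean $A=\E L$. Initially one urn has a deterministic composition $Z_0\neq0$ and the other is empty. The balls of the first urn are removed one at a time, in uniformly random order. For each removed ball of color $i$, an independent copy of $L^{(i)}$ is placed in the second urn. Once the first urn is empty, a \emph{round} is complete and the urns change roles. The vector $B(n)$ counts by color all balls that have appeared up to the $n$-th draw, the initial ones included. We write $\Surv$ for the event that the process never stops, and $\PS=\Prob(\,\cdot\mid\Surv)$.

Let $\rho$ be the spectral radius of $A$, and $\gamma$ the largest modulus of another eigenvalue ($\gamma=0$ if $J=1$). Theorem 1.2 of \cite{KS} describes $B_j(n)$ in the three cases $\gamma>\sqrt\rho$, $\gamma=\sqrt\rho$ and $\gamma<\sqrt\rho$. It assumes that $\E\|L\|^{2+\delta}<\infty$ and that the eigenvalues of modulus $\gamma$ are simple. In the first case it gives an expansion in probability. In the other two it gives, under a nondegeneracy condition, a central limit theorem with a log-periodic variance. The second moment results \cite{KSchar,KKM} for general branching processes concern deterministic times, whereas $B(n)$ is the value of such a process at a random time. We are not aware of a later improvement of the theorem of \cite{KS}.

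\paragraph{Assumptions.} The following conditions, labeled as in \cite{KS}, are in force throughout.
\begin{itemize}\setlength\itemsep{0em}
\item[(GW1)] $\rho>1$.
\item[(GW2)] Some power of $A$ has only positive entries.
\item[(GW4)] $\E[\|L\|\log^+\|L\|]<\infty$.
\end{itemize}
Let $\one=(1,\dots,1)$, and choose a column $\ru$ and a row $\rv$ with $A\ru=\rho\ru$, $\rv A=\rho\rv$ and $\one\ru=\rv\ru=1$. We fix a real row vector $\ra$ and study
\[
X(n)=\ra B(n)-\rho(\ra\ru)n .
\]
The choice $\ra=\mathrm e_j^\top$ gives $X(n)=B_j(n)-\rho\ru_jn$. Put
\[
\rw=\ra A-\rho(\ra\ru)\one,\qquad \cV=\operatorname{span}_\R\{\ra,\rw,\rw A,\rw A^2,\dots\}.
\]
Only the directions in $\cV$ matter for $X$. Let $S_i$ be a random walk with steps distributed as $\bar L^{(i)}=L^{(i)}-\E L^{(i)}$. For $p,\alpha\in(1,2]$ we consider two further conditions.
\begin{itemize}\setlength\itemsep{0em}
\item[\Mom{p}] $\E|\rz L^{(i)}|^p<\infty$ for all $\rz\in\cV$ and $i\in[J]$.
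\item[\Dom{\alpha}] There is a function $b$, regularly varying of index $1/\alpha$, such that $\rz S_i(n)/b(n)$ converges in distribution for all $\rz\in\cV$ and $i\in[J]$. Either $b(x)=\sqrt x$ or $b(x)/\sqrt x\to\infty$.
\end{itemize}
Note that \Mom2 implies \Dom2 with $b(x)=\sqrt x$. For a complex row vector $\rz$ we set
\[
q(\rz)=\sum_i\ru_i\,\E|\rz\bar L^{(i)}|^2,\qquad\text{and we put}\qquad \nu=\sum_i\ru_i\rw_i^2 .
\]
We call $\rz$ \emph{rigid} if $q(\rz)=0$, that is, if $\rz L$ is almost surely constant.

\textbf{Our contribution.}
For an eigenvalue $\lambda$ of $A$ with spectral projection $\pi_\lambda$, and for $r\in\N_0$, let
\[
\rw_{\lambda,r}=\rw\pi_\lambda(A-\lambda I)^r .
\]
The pair $(\lambda,r)$ is \emph{active} if $\rw_{\lambda,r}$ is not rigid. It is \emph{visible} if it is active or $\rw_{\lambda,r}Z_0\ne0$. Let $\ga$ be the largest $|\lambda|$ among the visible pairs, and $d$ the largest $r$ among the visible pairs with $|\lambda|=\ga$. Both are $0$ if no pair is visible. Let $\Gamma_\ra$ be the set of $\lambda$ with $|\lambda|=\ga$ for which $(\lambda,d)$ is visible. Since $\rw\ru=0$, we have $\ga\le\gamma<\rho$.

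For $|\lambda|>1$ and $x\in\R$ define the continuous function
\[
E_\lambda(x)=\int_{-\infty}^x\lambda^{\fl y}\,dy=\lambda^{\fl x}\Big(\{x\}+\frac1{\lambda-1}\Big).
\]
It equals $\lambda^x$ times a $1$-periodic function. Let $W$ be the Kesten--Stigum limit in \eqref{eq:KS} below. On $\Surv$ we define $t_n$ by $WE_\rho(t_n)=n$. Explicitly, and as in \cite{KS},
\begin{equation}\label{eq:tn}
t_n=h\Big(\log_\rho\frac{n(\rho-1)}W\Big),\qquad h(x)=\fl x+\frac{\rho^{\{x\}}-1}{\rho-1}.
\end{equation}
Let $\Lambda(x,s)$ be continuous and $1$-periodic in $x$, and let each $e^{-\Lambda(x,\cdot)}$ be a characteristic function. We write $Y_n\leadsto\Lambda$ if
\[
\ES\big[\Theta\,\big(e^{\ii sY_n}-e^{-\Lambda(t_n,s)}\big)\big]\to0\quad\text{for all $s\in\R$ and all bounded random variables $\Theta$.}
\]
For $\Lambda(x,s)=s^2\sigma^2(x)/2$ we write $Y_n\approx\sigma(t_n)\cN$. If $\sigma$ has no zero, this implies that $Y_n/\sigma(t_n)$ converges in distribution to $\cN(0,1)$ under $\PS$.

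\begin{theorem}\label{thm:tri}
The following trichotomy holds.
\begin{enumerate}[i)]
\item Let $\ga>\sqrt\rho$ and assume \Mom{p} for $p=\log\rho/\log\ga\in(1,2)$. Then there are random variables $X_\lambda$ such that, $\PS$-almost surely, $X_\lambda\neq0$ for all $\lambda\in\Gamma_\ra$ and
\[
X(n)=(\log_\rho n)^d\Big(\sum_{\lambda\in\Gamma_\ra}X_\lambda E_\lambda(t_n)+o(n^{1/p})\Big),\qquad 0<\limsup_{n\to\infty}\frac{|X(n)|}{n^{1/p}(\log n)^d}<\infty .
\]
\item Let $\ga=\sqrt\rho$ and assume \Mom2. Then $X(n)/\big(\sqrt n\,(\log_\rho n)^{d+1/2}\big)\approx\sigma_d(t_n)\cN$, where
\[
\sigma_r^2(x)=\frac1{(2r+1)(r!)^2\rho^{r+1}}\sum_{|\lambda|=\sqrt\rho}\frac{|E_\lambda(x)|^2}{E_\rho(x)}\,q(\rw_{\lambda,r}),\qquad r\in\N_0 .
\]
\item Let $\ga<\sqrt\rho$ and assume \Mom2. Then $X(n)/\sqrt n\approx\sigma(t_n)\cN$, where for $\theta\in[0,1]$
\[
E_\rho(\theta)\sigma^2(\theta)=\theta q(\ra)+\theta(1-\theta)\nu+\sum_{k\ge0}\rho^{-k-1}q\Big(\ra+\sum_{r=0}^{k-1}\rw A^r+\theta\rw A^k\Big).
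\]
The function $\sigma$ has no zero if and only if some vector of $\cV$ is not rigid.
\end{enumerate}
\end{theorem}

The zeros of $\sigma_d$ can be read off from the formula. Suppose that some pair $(\lambda,d)$ with $|\lambda|=\sqrt\rho$ is active. Then $\sigma_d>0$ everywhere, unless $-\sqrt\rho$ is the only such $\lambda$. In that case $\sigma_d$ vanishes exactly at $\{x\}=1/(1+\sqrt\rho)$, and \cite[Theorem 1.2 ii)]{KS} needs a correction; see Appendix \ref{app:A}. Apart from this exception, the theorem of \cite{KS} is contained in Theorem \ref{thm:tri} and, for colors with $\ga<\gamma$, Proposition \ref{prop:as}.

The next result assumes no moments beyond (GW4). It shows that \Mom2 is necessary in iii), and that \Mom{p} is necessary in i) when $d=0$.

\begin{theorem}\label{thm:iff}\leavevmode
\begin{enumerate}[i)]
\item The sequence $X(n)/\sqrt n$ is tight under $\PS$ if and only if \Mom2 holds and either $\ga<\sqrt\rho$, or else $\ga=\sqrt\rho$, $d=0$ and no pair with $|\lambda|=\sqrt\rho$ is active.
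\item Let $1<p<2$. Then $X(n)=O(n^{1/p})$ holds $\PS$-almost surely if and only if \Mom{p} holds and either $\ga<\rho^{1/p}$, or else $\ga=\rho^{1/p}$ and $d=0$.
\end{enumerate}
\end{theorem}

Under second moments, one central limit theorem covers all regimes. It describes the fluctuations around the terms of larger order in case i), and it remains valid at the zeros of $\sigma_d$. Let $\tau_n$ be the number of rounds completed after $n$ draws plus the completed fraction of the current round. The centering $F$ and the deterministic function $V$ are given in \eqref{eq:F} and \eqref{eq:V}, with $\alpha=2$.

\begin{theorem}\label{thm:uni}
Assume \Mom2, and that some vector of $\cV$ is not rigid. Then, under $\PS$,
\[
\frac{X(n)-F(\tau_n)}{\sqrt{n\,V(t_n)}}\xrightarrow{\ \mathrm d\ }\cN(0,1).
\]
If $\E\|L\|^2<\infty$, then $F(\tau_n)$ can be replaced by $F(\hat\tau_n)$, a function of $n$ and of one martingale limit (see Proposition \ref{prop:clock}). If moreover $\ga\gamma<\rho^{3/2}$, it can be replaced by $F(t_n)$.
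\end{theorem}

A limit theorem with a centering of the type $F(\hat\tau_n)$ appears in \cite[Section 4.4]{KS} under $2+\delta$ moments. Our last result allows infinite variance. The exponents $\Lambda$ and $\Lambda_d$ are given in \eqref{eq:Lambda} and \eqref{eq:Lambdal}. For each $x$ they describe strictly $\alpha$-stable laws. The norming function $b_d$ is defined in \eqref{eq:bl}. If $b(x)=x^{1/\alpha}$, then $b_d(n)\sim(d\alpha+1)^{-1/\alpha}n^{1/\alpha}(\log_\rho n)^{d+1/\alpha}$.

\begin{theorem}\label{thm:stable}
Assume \Dom{\alpha} for some $\alpha\in(1,2]$.
\begin{enumerate}[i)]\setlength\itemsep{0em}
\item If $\ga>\rho^{1/\alpha}$, or if $\ga=\rho^{1/\alpha}$, $\alpha<2$ and \Mom{\alpha} holds, then the conclusion of Theorem \ref{thm:tri} i) holds.
\item In all other cases with $\ga=\rho^{1/\alpha}$, we have $X(n)/b_d(n)\leadsto\Lambda_d$.
\item If $\ga<\rho^{1/\alpha}$, then $X(n)/b(n)\leadsto\Lambda$. If one of the limits in \Dom{\alpha} is nondegenerate, then so is the law with exponent $\Lambda(x,\cdot)$, for every $x$.
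\end{enumerate}
\end{theorem}

Part iii) also shows that the exponent $2$ cannot be lowered in Theorem \ref{thm:tri} ii). Nondegeneracy in part ii) is discussed in Remark \ref{rem:nondeg}.

In \cite{KS} the extra moments are used to prove tightness of a process indexed by continuous time. We avoid this step by splitting $X(n)$ exactly into a sum of random walks, a sampling error with bounded increments, and a piecewise linear function of $\tau_n$. Each of the three is insensitive to small changes of the time for an elementary reason.

\textbf{Structure of the paper.}
Section \ref{sec:prelim} collects facts on branching processes and domains of attraction. Section \ref{sec:embed} contains the decomposition of $X(n)$, and Section \ref{sec:main} the proofs of the theorems. Appendix \ref{app:A} treats an example, and Appendix \ref{app:B} a lemma on conditional characteristic functions.

\section{Preliminaries}\label{sec:prelim}

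The letters $c,C$ denote positive constants that may change from line to line. The symbols $O_\Prob$ and $o_\Prob$ refer to $\PS$. We say that $Y_n$ \emph{converges stably with exponent} $\Xi$ if $e^{-\Xi}$ is a random characteristic function and $\E[\Theta e^{\ii sY_n}]\to\E[\Theta e^{-\Xi(s)}]$ for all $s$ and all bounded $\Theta$. Such convergence passes from $\Prob$ to $\PS$, and it holds jointly with any sequence that converges in probability \cite{AE}.

Along a subsequence on which $\{\log_\rho n\}$ converges, $t_n-\fl{\log_\rho n}$ tends to a limit $t_\infty$, which is a strictly decreasing function of $W$. Thus $Y_n\leadsto\Lambda$ means stable convergence under $\PS$ with exponent $\Lambda(t_\infty,\cdot)$ along all such subsequences.

\textbf{The branching process.}
Take independent i.i.d.\ sequences $(L^{(i)}_m)_{m\ge1}$ of copies of $L^{(i)}$, and let $L^{(i)}_m$ be the offspring of the $m$-th drawn ball of color $i$. We realize $S_i$ as the centered partial sums of the $i$-th sequence. Rounds are numbered from $0$. Let $Z_k$ be the composition of the urn to be emptied in round $k$, let $|Z_k|=\one Z_k$, and let $\F_k$ be the history before that round. Then $(Z_k)$ is a multitype Galton--Watson process with $\E|Z_k|\le C\rho^k$. Given $\F_k$, the vector
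\[
\xi_k=Z_{k+1}-AZ_k
\]
is a sum of independent vectors, $Z_k^i$ of which are copies of $\bar L^{(i)}$. These are independent of the order of the colors in round $k$. The Kesten--Stigum theorem \cite{KeSt} states that
\begin{equation}\label{eq:KS}
\rho^{-k}Z_k\to W\ru\ \text{ almost surely and in }\mathcal L^1,\qquad \{W>0\}=\Surv\ \text{ almost surely}.
\end{equation}

We shall use Esseen's concentration inequality \cite{Ess}. If $Y_1,Y_2,\dots$ are i.i.d.\ real random variables and $\tilde Y=Y_1-Y_2$, then for an absolute constant $C$ and all $y>0$,
\begin{equation}\label{eq:Esseen}
\sup_x\Prob\big(|Y_1+\dots+Y_m-x|\le y\big)\le Cy\,\big(m\,\E[\tilde Y^2\wedge y^2]\big)^{-1/2}.
\end{equation}
Adding further independent summands does not increase the left-hand side. The next lemma is a truncation argument in the manner of \cite{As76}.

\begin{lemma}\label{lem:series}
Let $1<p<2$, and let $\rz$ be a complex row vector with $\E|\rz L^{(i)}|^p<\infty$ for all $i$. If $|\lambda|=\rho^{1/p}$, then $\sum_l\lambda^{-l}\rz\xi_l$ converges almost surely and in $\mathcal L^1$. In particular, $\rz\xi_l=o(\rho^{l/p})$ almost surely.
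\end{lemma}
\begin{proof}
Split each summand of $\rz\xi_l$ according to whether its modulus exceeds $\rho^{l/p}$, and center both parts. Put $Y_i=|\rz\bar L^{(i)}|$. The small parts give a martingale whose increments have total variance at most
\[
C\sum_i\sum_l\rho^{l(1-2/p)}\,\E\big[Y_i^2;\,Y_i\le\rho^{l/p}\big]\le C\sum_i\E Y_i^p .
\]
The $\mathcal L^1$ norms of the large parts add up to at most
\[
C\sum_i\sum_l\rho^{l(1-1/p)}\,\E\big[Y_i;\,Y_i>\rho^{l/p}\big]\le C\sum_i\E Y_i^p .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:atoms}
Suppose that $\rz$ is not rigid and that $Y=\sum_{l\ge0}\lambda^{-l}\rz\xi_l$ converges in $\mathcal L^1$ for every initial composition. Then $Y$ has no atoms under $\PS$.
\end{lemma}
\begin{proof}
Choose $i$ such that $\rz L^{(i)}$ is not constant. For $Z_0=\mathrm e_i$ the law of $Y$ is nondegenerate, because $\E[Y\mid\F_1]=\rz\xi_0$. For general $Z_0$, given $\F_k$, the variable $\lambda^kY$ is a constant plus a sum of independent variables, $Z_k^i$ of which have this law. Apply \eqref{eq:Esseen} to the real or the imaginary part. It gives $\Prob(Y=x\mid\F_k)\le C(Z_k^i)^{-1/2}$, which tends to $0$ on $\Surv$. The left-hand side tends almost surely to the indicator of $\{Y=x\}$.
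\end{proof}

The lemma applies to $W=\rv Z_0+\sum_l\rho^{-l-1}\rv\xi_l$. Hence either $W$ has no atoms under $\PS$, or $\rv$ is rigid. In the second case $W$ is a positive constant, and $L$ is bounded because $\rv$ has positive entries.

\textbf{Spectral decomposition.}
Each $\pi_\lambda$ is a polynomial in $A$, so the real and imaginary parts of $\rw_{\lambda,r}$ lie in the span of the vectors $\rw A^m$, $m\ge0$. We have
\begin{equation}\label{eq:Jordan}
\rw A^m\pi_\lambda=\sum_{r\ge0}\binom mr\lambda^{m-r}\rw_{\lambda,r},
\end{equation}
where terms with a vanishing binomial coefficient are omitted. For $\lambda\ne0$ this also holds for $m<0$, the inverse of $A$ being taken on the range of $\pi_\lambda$.

\subsection{Domains of attraction}

Assume \Dom{\alpha} and put $\mu=\rho^{1/\alpha}$. The seminorm $\|\rz\|_*=\sum_i\E|\rz\bar L^{(i)}|$ is a norm on $\cV$ modulo the rigid vectors. The functions $\varphi_i(\rz)=\E\exp(\ii\rz\bar L^{(i)})$ are well defined on this quotient. We may assume that $b$ is an increasing bijection of $(0,\infty)$, and we define $\omega$ by $\omega(1/b(x))=1/x$ and $\omega(0)=0$. Then $\omega$ is increasing and regularly varying at $0$ with index $\alpha$. We use the uniform convergence theorem and Potter's bounds for regularly varying functions \cite[Theorems 1.5.2 and 1.5.6]{BGT}.

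By the Cram\'er--Wold device, $\varphi_i(\rz/b(n))^n$ converges locally uniformly on $\cV$ to an infinitely divisible characteristic function $e^{-\psi_i(\rz)}$. Taking logarithms gives
\begin{equation}\label{eq:cf}
\lim_{s\downarrow0}\frac{1-\varphi_i(s\rz)}{\omega(s)}=\psi_i(\rz)\ \text{ uniformly for bounded }\|\rz\|_*,\qquad |1-\varphi_i(\rz)|\le C\omega(\|\rz\|_*).
\end{equation}
In particular $\psi_i(c\rz)=c^\alpha\psi_i(\rz)$ for $c>0$. We set $\psi=\sum_i\ru_i\psi_i$. Under \Mom2 with $b(x)=\sqrt x$, we have $\omega(s)=s^2$ and $\psi=q/2$.

For $0<p<2$, the moment $\E|Y|^p$ is a constant multiple of $\int_0^\infty(1-\re\E e^{\ii sY})s^{-1-p}\,ds$. Hence \eqref{eq:cf} implies \Mom{p} for all $p<\alpha$. It also shows that
\begin{equation}\label{eq:div}
\sum_{l\ge0}\rho^l\omega(\mu^{-l})=\infty
\end{equation}
if $\alpha<2$ and \Mom{\alpha} fails. For $\alpha=2$, condition \eqref{eq:div} always holds, since $\omega(s)\ge s^2$ for small $s$.

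For $\ell\in\N_0$ and $x\ge\rho$ we define $b_\ell(x)$ by
\begin{equation}\label{eq:bl}
x\sum_{1\le j\le\log_\rho x}\rho^{-j}\,\omega\big(j^\ell\mu^j/b_\ell(x)\big)=1 .
\end{equation}
Thus the weights $p_{k,j}=\rho^{k-j}\omega(j^\ell\mu^j/b_\ell(\rho^k))$, $1\le j\le k$, add up to one.

\begin{lemma}\label{lem:bl}
Assume \eqref{eq:div}. Then $b_\ell$ is regularly varying of index $1/\alpha$, and both $b(x)$ and $x^{1/\alpha}(\log x)^\ell$ are $o(b_\ell(x))$. As $k\to\infty$, we have $p_{k,j}\to0$ and $p_{k,k+1-j}\to0$ for each fixed $j$, and $\sum_{j<k}|p_{k,j+1}-p_{k,j}|\to0$.
\end{lemma}
\begin{proof}
Let $k=\fl{\log_\rho x}$. Suppose that $b_\ell(x)\le Ck^\ell\mu^k$ along a sequence $x\to\infty$. The terms $j\ge k/2$ of \eqref{eq:bl} then give $1\ge\sum_{l\le k/2}\rho^l\omega(c\mu^{-l})$, contradicting \eqref{eq:div}. So $k^\ell\mu^k=o(b_\ell(x))$, and the arguments of $\omega$ in \eqref{eq:bl} tend to $0$ uniformly. In particular, terms with bounded $|k-j|$ tend to $0$.

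It follows that if we replace $x$ by $cx$ and $b_\ell(x)$ by $c'b_\ell(x)$, the left-hand side of \eqref{eq:bl} tends to $c/(c')^\alpha$. By monotonicity, $b_\ell(cx)/b_\ell(x)\to c^{1/\alpha}$.

Next, $p_{k,j+1}/p_{k,j}=(1+1/j)^{\ell\alpha}+o(1)$ uniformly in $j<k$. As the weights add up to one, this forces $p_{k,j}\to0$ for fixed $j$. Therefore $\sum_j|p_{k,j+1}-p_{k,j}|\le\sum_jp_{k,j}(C/j+o(1))\to0$. Finally, $p_{k,1}\to0$ means that $\omega(\mu/b_\ell(\rho^k))=o(\omega(1/b(\rho^k)))$, and so $b=o(b_\ell)$.
\end{proof}

\section{The embedding and a decomposition of the urn process}\label{sec:embed}

\textbf{The clock.}
Let $N_k=\sum_{l<k}|Z_l|$ be the number of draws before round $k$. For $x=k+\theta$ with $k\in\N_0$ and $\theta\in[0,1)$, put $N(x)=N_k+\fl{\theta|Z_k|}$. If $N_k\le n<N_{k+1}$, then $\tau_n=k+(n-N_k)/|Z_k|$, so that $N(\tau_n)=n$.

Let $D_i(n)$ be the number of balls of color $i$ among the first $n$ draws, and let $M(n)=\sum_iS_i(D_i(n))$. Then $B(n)=Z_0+AD(n)+M(n)$ and $\xi_k=M(N_{k+1})-M(N_k)$. The sampling error in round $k$ is
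\[
H_k(m)=D(N_k+m)-D(N_k)-\frac m{|Z_k|}Z_k,\qquad 0\le m\le|Z_k|,
\]
with $H_k=0$ if $Z_k=0$. It vanishes at both ends of the round, and we write $H(N_k+m)=H_k(m)$. Since $\one D(n)=n$, we obtain the identity
\begin{equation}\label{eq:basic}
X(n)=\ra Z_0+\ra M(n)+\rw H(n)+\int_0^{\tau_n}\rw Z_{\fl y}\,dy .
\end{equation}
The variance of the hypergeometric law gives, for $\F_k$-measurable $m$ and $m'$,
\begin{equation}\label{eq:hyper}
\E\big[\|H_k(m)-H_k(m')\|^2\mid\F_k\big]\le|m-m'| .
\end{equation}

\begin{lemma}\label{lem:lln}
We have, $\PS$-almost surely,
\[
N(x)\sim WE_\rho(x),\qquad\tau_n-t_n\to0,\qquad H(n)=O(\sqrt{n\log n}),\qquad D(n)/n\to\ru .
\]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:KS}. It implies the second, since $h$ in \eqref{eq:tn} is Lipschitz. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, a coordinate of $H_k(m)$ exceeds $y$ in modulus with conditional probability at most $2e^{-2y^2/m}$. Take $y^2=|Z_k|\log|Z_k|$ and sum over $m$ and the colors. The resulting bound $2J/|Z_k|$ is summable on $\Surv$, so the conditional Borel--Cantelli lemma gives the third claim. The last one follows from $D(n)=H(n)+\int_0^{\tau_n}Z_{\fl y}\,dy$.
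\end{proof}

\textbf{The leading terms.}
For the rest of this section assume \Dom{\alpha}. As in \cite{KeSt2,KSchar}, we sum the innovations $\xi_l$ over the past for small eigenvalues and over the future for large ones. Let $\pi^+=\sum_{|\lambda|>\mu}\pi_\lambda$, and put
\[
G_r=\begin{cases}A^r(I-\pi^+),&r\ge0,\\-A^r\pi^+,&r<0,\end{cases}\qquad\quad g(x)=\int_{-\infty}^x\rw G_{\fl y}\,dy\in\cV .
\]
For $x\ge0$ define
\begin{equation}\label{eq:F}
F(x)=\int_0^x\Big(\rw A^{\fl y}Z_0+\sum_{l\ge0}\rw A^{\fl y-l-1}\pi^+\xi_l\Big)dy,\qquad R(x)=\sum_{l\ge0}g(x-l-1)\xi_l .
\end{equation}
Both series converge absolutely almost surely, by Lemma \ref{lem:series} with $p<\alpha$ close to $\alpha$. By \eqref{eq:Jordan} only visible pairs contribute to $F$. Its derivative is a combination of the terms $\fl x^r\lambda^{\fl x}$ with random coefficients, and
\begin{equation}\label{eq:Fprime}
F'(x)=O(x^d\ga^{\,x})\quad\text{almost surely, as }x\to\infty .
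\end{equation}
The function $R$ is continuous, and linear between consecutive integers. Since $Z_k=A^kZ_0+\sum_{l<k}A^{k-1-l}\xi_l$, we have $\rw Z_{\fl x}=F'(x)+R'(x)$ for $x\notin\Z$. So \eqref{eq:basic} becomes
\begin{equation}\label{eq:decomp}
X(n)=F(\tau_n)+\cY(\tau_n)+\ra Z_0-R(0),\qquad \cY(x)=\ra M(N(x))+\rw H(N(x))+R(x).
\end{equation}
The centered offspring of a ball drawn at clock time $y$ enters $\cY(x)$ with the coefficient
\[
\kappa(x,y)=\ra\,1_{\{y<x\}}+g(x-\fl y-1).
\]
In particular, a round $l\ne\fl x$ contributes exactly $\kappa(x,l)\xi_l$. Note that $\kappa(x+1,y+1)=\kappa(x,y)$.

\begin{lemma}\label{lem:kernel}
There is $\eps>0$ such that the following holds, uniformly in $x=k+\theta$.
\begin{enumerate}[i)]
\item For $\fl y=l\ge k$ we have $\|\kappa(x,y)\|_*\le C\mu^{k-l}e^{-2\eps|k-l|}$. If no pair with $|\lambda|=\mu$ is active, this holds for all $l\in\Z$.
\item Suppose that no pair $(\lambda,r)$ with $|\lambda|=\mu$ and $r>\ell$ is active. Then for $j\ge1$, in the seminorm $\|\cdot\|_*$,
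\[
\mu^{-j}\kappa(x,k-j)=\sum_{|\lambda|=\mu}(\lambda/\mu)^jP_{\lambda,\theta}(j)+O(e^{-\eps j}).
\]
Here $P_{\lambda,\theta}$ is a polynomial of degree at most $\ell$ whose vector coefficients are bounded in $\theta$. The coefficient of $j^\ell$ is $\lambda^{-\ell-1}E_\lambda(\theta)\rw_{\lambda,\ell}/\ell!$.
\end{enumerate}
\end{lemma}
\begin{proof}
Insert \eqref{eq:Jordan} in the definition of $g$, and discard the inactive pairs, which have seminorm zero. For $y\le0$ only eigenvalues with $|\lambda|>\mu$ occur in $g(y)$, so $\|g(y)\|_*\le C(\mu e^{2\eps})^y$ for small $\eps$. For $y\ge0$ these eigenvalues contribute a constant, and those with $|\lambda|<\mu$ contribute $O((\mu e^{-2\eps})^y)$, where we take $\eps$ so small that $\mu e^{-2\eps}>1$. This proves i).

A pair $(\lambda,r)$ with $|\lambda|=\mu$ contributes to $g(j-1+\theta)$ the vector $\rw_{\lambda,r}$ multiplied by
\[
\sum_{m=0}^{j-2}\binom mr\lambda^{m-r}+\theta\binom{j-1}r\lambda^{j-1-r}.
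\]
This is a constant plus $\lambda^j$ times a polynomial in $j$ of degree at most $r$, in which $j^r$ has the coefficient $\lambda^{-r-1}E_\lambda(\theta)/r!$. This proves ii).
\end{proof}

\textbf{Removing the clock from the centering.}
The next statement uses the inversion from \cite[Section 4.1]{KS}.

\begin{proposition}\label{prop:clock}
Assume in addition that $\E\|L\|^p<\infty$ for all $p<\alpha$. Let $\zeta=Z_0+\sum_{l\ge0}A^{-l-1}\pi^+\xi_l$, so that $F(x)=\int_0^x\rw A^{\fl y}\zeta\,dy$. Then there is $\eps>0$ such that the following holds $\PS$-almost surely. For large $n$ the equation $\int_0^x\one A^{\fl y}\zeta\,dy=n$ has a unique solution $\hat\tau_n$, and
\[
\tau_n-t_n=O(n^{-\eps}),\qquad F(\tau_n)-F(\hat\tau_n)=O(n^{1/\alpha-\eps}).
\]
If $\ga\gamma<\rho\mu$, then also $F(\tau_n)-F(t_n)=O(n^{1/\alpha-\eps})$.
\end{proposition}
\begin{proof}
Let $\delta>0$ be arbitrary. By Lemma \ref{lem:series},
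\[
Z_k-A^k\zeta=\sum_{l\ge0}G_{k-l-1}\xi_l=O(\mu^k\rho^{\delta k}).
\]
Hence $\hat N(x)=\int_0^x\one A^{\fl y}\zeta\,dy$ has slope asymptotic to $W\rho^{\fl x}$, and $\hat\tau_n$ is well defined for large $n$. Since $n=\int_0^{\tau_n}|Z_{\fl y}|\,dy$, we get $\hat N(\tau_n)-n=O(n^{1/\alpha+\delta})$. Thus $\tau_n-\hat\tau_n=O(n^{1/\alpha-1+\delta})$.

Put $\bar\gamma=\max(\gamma,\mu)<\rho$. As $\pi_\rho\zeta=W\ru$, we have $\hat N(x)=WE_\rho(x)+O(\bar\gamma^x\rho^{\delta x})$. Thus $\tau_n-t_n=O(n^{\log_\rho\bar\gamma-1+\delta})$. It remains to multiply these two bounds by \eqref{eq:Fprime}. We have $\ga<\rho$, and $\ga\gamma<\rho\mu$ implies $\ga\bar\gamma<\rho\mu$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

We proceed as follows.
\begin{itemize}\setlength\itemsep{0em}
\item Proposition \ref{prop:as} gives the almost sure asymptotics.
\item Proposition \ref{prop:det} finds the limit law of $\cY$ at deterministic clock times.
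\item Theorem \ref{thm:general} transfers it to $\tau_n$. Theorems \ref{thm:tri} and \ref{thm:stable} follow.
\item Theorem \ref{thm:uni} is proved in Section \ref{sec:uni}, and Theorem \ref{thm:iff} in Section \ref{sec:iff}.
\end{itemize}

\subsection{Almost sure asymptotics}

Throughout this subsection we put $\xi_{-1}=Z_0$.

\begin{proposition}\label{prop:as}
Let $1<p<2$ and assume \Mom{p}. If $\ga<\rho^{1/p}$, then $X(n)=o(n^{1/p})$, $\PS$-almost surely. If $\ga=\rho^{1/p}$, then the conclusion of Theorem \ref{thm:tri} i) holds with
\[
X_\lambda=\frac{\lambda^{-d}}{d!}\sum_{l\ge-1}\lambda^{-l-1}\rw_{\lambda,d}\,\xi_l .
\]
\end{proposition}
\begin{proof}
The Marcinkiewicz--Zygmund strong law and $D_i(n)\le n$ give $\ra M(n)=o(n^{1/p})$. By Lemma \ref{lem:lln}, also $H(n)=o(n^{1/p})$. So only the integral in \eqref{eq:basic} matters. By \eqref{eq:Jordan},
\[
\rw Z_k=\sum_{(\lambda,r)\text{ visible}}\ \sum_{l=-1}^{k-1}\binom{k-1-l}r\lambda^{k-1-l-r}\,\rw_{\lambda,r}\,\xi_l .
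\]
If $|\lambda|<\rho^{1/p}$, the inner sum is $o(\rho^{k/p})$ by Lemma \ref{lem:series}. This proves the first claim.

If $|\lambda|=\rho^{1/p}$, the series $\sum_{l\ge-1}\lambda^{-l-1}\rw_{\lambda,r}\xi_l$ converges, say to $W_{\lambda,r}$. The weights $\binom{k-1-l}r/\binom kr$ lie in $[0,1]$, are nonincreasing in $l$, and tend to $1$ for fixed $l$. By summation by parts, the inner sum equals $\binom kr\lambda^{k-r}(W_{\lambda,r}+o(1))$. Hence
\[
\rw Z_k=k^d\sum_{\lambda\in\Gamma_\ra}X_\lambda\lambda^k+o(k^d\ga^k),\qquad \int_0^x\rw Z_{\fl y}\,dy=x^d\sum_{\lambda\in\Gamma_\ra}X_\lambda E_\lambda(x)+o(x^d\ga^x).
\]
Taking $x=\tau_n=t_n+o(1)$ gives the expansion, and with it the finiteness of the upper limit.

Let $\lambda\in\Gamma_\ra$. If $(\lambda,d)$ is active, then $X_\lambda$ has no atoms under $\PS$, by Lemma \ref{lem:atoms}. Otherwise it is a nonzero constant. Finally, for $n=N_k$ we have $t_n=k+o(1)$. The Ces\`aro means of $|\ga^{-k}\sum_\lambda X_\lambda E_\lambda(k)|^2$ converge to $\sum_\lambda|X_\lambda/(\lambda-1)|^2>0$, so the upper limit is positive.
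\end{proof}

\subsection{Limit theorems for $\cY$}

Assume \Dom{\alpha}. We consider two settings, each with its norming function $\beta$ and exponent $\Lambda_*$.

\textbf{Setting (a).} No pair with $|\lambda|=\mu$ is active. We take $\beta=b$ and $\Lambda_*=\Lambda$, where
\begin{equation}\label{eq:Lambda}
\Lambda(x,s)=\frac1{E_\rho(x)}\Big(\int_\R\rho^{\fl y}\psi\big(s\kappa(x,y)\big)\,dy+\iota\,\frac{\nu s^2}2\rho^{\fl x}\{x\}(1-\{x\})\Big).
\end{equation}
Here $\iota=1$ if $b(x)=\sqrt x$, and $\iota=0$ otherwise.

\textbf{Setting (b).} Condition \eqref{eq:div} holds, and $\ell\in\N_0$ is such that no pair $(\lambda,r)$ with $|\lambda|=\mu$ and $r>\ell$ is active. We take $\beta=b_\ell$ and $\Lambda_*=\Lambda_\ell$, where
\begin{equation}\label{eq:Lambdal}
\Lambda_\ell(x,s)=\frac1{E_\rho(x)}\int_{\mathbb G}\psi\big(s\,\rz(x,\chi)\big)\,d\chi,\qquad \rz(x,\chi)=\frac1{\ell!}\sum_{|\lambda|=\mu}\chi_\lambda\lambda^{-\ell-1}E_\lambda(x)\rw_{\lambda,\ell}.
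\end{equation}
Here $\mathbb G$ is the closed subgroup of the torus generated by $\chi_0=(\lambda/\mu)_{|\lambda|=\mu}$, and $d\chi$ is its Haar probability measure. Conjugate eigenvalues give conjugate terms, so $\rz(x,\chi)\in\cV$.

Both exponents are continuous and $1$-periodic in $x$. For $\Lambda$ this follows from Lemma \ref{lem:kernel} i), and for $\Lambda_\ell$ from $\rz(x+1,\chi)=\mu\,\rz(x,\chi_0\chi)$. Both satisfy $\Lambda_*(x,cs)=c^\alpha\Lambda_*(x,s)$ for $c>0$.

\begin{proposition}\label{prop:det}
Let $k\to\infty$ along a sequence of integers, and let the numbers $\theta_k\in[0,1)$ converge to $\theta\in[0,1]$. In both settings, $\cY(k+\theta_k)/\beta(\rho^k)$ converges stably with exponent $WE_\rho(\theta)\Lambda_*(\theta,\cdot)$.
\end{proposition}
\begin{proof}
Fix $s$, and write $x=k+\theta_k$ and $\beta_k=\beta(\rho^k)$. Let $\eta_l$ be the contribution of round $l$ to $s\cY(x)/\beta_k$, and let $\phi_l=\E[e^{\ii\eta_l}\mid\F_l]$. By Lemma \ref{lem:cond} it suffices to show that $\eta_l\to0$ in probability for fixed $l$, and that $\prod_l\phi_l\to\exp(-WE_\rho(\theta)\Lambda_*(\theta,s))$ almost surely. For $l\ne k$,
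\begin{equation}\label{eq:phil}
\eta_l=\rz_l\xi_l,\qquad\phi_l=\prod_i\varphi_i(\rz_l)^{Z_l^i},\qquad\text{where }\rz_l=s\kappa(x,l)/\beta_k .
\end{equation}
In both settings we shall see that $\sup_l\|\rz_l\|_*\to0$ and that $\sum_l\rho^l\omega(\|\rz_l\|_*)$ stays bounded. The first fact gives $\eta_l\to0$. Since $\sup_l\rho^{-l}|Z_l|<\infty$, the two together give
\begin{equation}\label{eq:prod}
\prod_{l\ne k}\phi_l=\exp\Big(-\sum_{l\ne k}\sum_iZ_l^i\big(1-\varphi_i(\rz_l)\big)+o(1)\Big).
\end{equation}

\textit{Setting (a), rounds $l\ne k$.} By Lemma \ref{lem:kernel} i) and Potter's bound for $b$, we have $\|\rz_l\|_*\le Ce^{-\eps|k-l|}/b(\rho^l)$. This tends to $0$ uniformly in $l$. Potter's bound for $\omega$, whose index exceeds $1$, then gives $\rho^l\omega(\|\rz_l\|_*)\le Ce^{-\eps|k-l|}$. For $l=k+j$ with $j\neq0$ fixed, \eqref{eq:KS} and \eqref{eq:cf} yield
\[
\sum_iZ_l^i\big(1-\varphi_i(\rz_l)\big)\to W\rho^j\psi\big(s\ra1_{\{j<0\}}+sg(\theta-j-1)\big).
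\]
By dominated convergence, the double sum in \eqref{eq:prod} tends to $W\int_{\R\setminus[0,1)}\rho^{\fl y}\psi(s\kappa(\theta,y))\,dy$.

\textit{Setting (a), round $k$.} Off $\Surv$ we have $\phi_k=1$ eventually, so we work on $\Surv$. Put $m=\fl{\theta_k|Z_k|}$, $K=D(N_k+m)-D(N_k)$ and $g_k=g(\theta_k-1)$. Conditioning first on the order of the colors, we get
\[
\phi_k=\E\Big[e^{\ii s\rw H_k(m)/\beta_k}\prod_i\varphi_i\big(s(\ra+g_k)/\beta_k\big)^{K_i}\,\varphi_i\big(sg_k/\beta_k\big)^{Z_k^i-K_i}\Bigm|\F_k\Big].
\]
By \eqref{eq:hyper}, $\rho^{-k}K\to\theta W\ru$ in conditional probability. So the product, which is bounded by $1$, converges in conditional probability to $\exp(-W\int_0^1\psi(s\kappa(\theta,y))\,dy)$.

The variable $\rw H_k(m)$ is the centered sum of a sample of size $m$, drawn without replacement from $|Z_k|$ bounded numbers. Their variance tends to $\nu$, since $\rw\ru=0$. By the central limit theorem for such samples \cite{Haj}, the conditional law of $\rho^{-k/2}\rw H_k(m)$ tends to $\cN(0,W\nu\theta(1-\theta))$. For $\theta\in\{0,1\}$ this follows directly from \eqref{eq:hyper}. If $\iota=1$, we obtain the last term of \eqref{eq:Lambda}. If $\iota=0$, then $\rho^{k/2}=o(\beta_k)$ and the sampling error disappears. This completes setting (a).

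\textit{Setting (b).} The estimates just made for the rounds $l\ge k$ remain valid with the norming $b(\rho^k)$. Since $b(\rho^k)=o(\beta_k)$, we get $\prod_{l\ge k}\phi_l\to1$.

For $l=k-j$ with $1\le j\le k$, put $\rz_{k,j}=\kappa(x,k-j)/(j^\ell\mu^j)$. By Lemma \ref{lem:kernel} ii), $\|\rz_{k,j}-\rz(\theta_k,\chi_0^j)\|_*\le C/j$, so these vectors are bounded in $\|\cdot\|_*$. By Lemma \ref{lem:bl}, $j^\ell\mu^j/\beta_k\to0$ uniformly in $j\le k$. Thus $\|\rz_l\|_*\to0$ uniformly, $\rho^l\omega(\|\rz_l\|_*)\le Cp_{k,j}$, and \eqref{eq:cf} gives
\[
\sum_{l<k}\sum_iZ_l^i\big(1-\varphi_i(\rz_l)\big)=\sum_{j=1}^kp_{k,j}\sum_i\frac{Z_{k-j}^i}{\rho^{k-j}}\,\psi_i(s\rz_{k,j})+o(1).
\]
The indices with $j$ or $k-j$ bounded have vanishing weight. So the right-hand side equals
\[
W\sum_{j=1}^kp_{k,j}\,\psi\big(s\,\rz(\theta,\chi_0^j)\big)+o(1).
\]
By Lemma \ref{lem:bl}, every weak limit of the probability measures $\sum_jp_{k,j}\delta_{\chi_0^j}$ on $\mathbb G$ is invariant under $\chi_0$. It is therefore the Haar measure, and the last expression tends to $WE_\rho(\theta)\Lambda_\ell(\theta,s)$.
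\end{proof}

\subsection{Limit theorems for $X$}

To pass to the random time $\tau_n$ we follow the classical method for randomly indexed sums \cite{Ans,BHR}.

\begin{theorem}\label{thm:general}
Assume \Dom{\alpha}. In both settings, $\big(X(n)-F(\tau_n)\big)/\beta(n)\leadsto\Lambda_*$.
\end{theorem}
\begin{proof}
By \eqref{eq:decomp} it suffices to consider $\cY(\tau_n)/\beta(n)$. Put $W_m=\rho^{-m}|Z_m|$. On $\{W_m>0\}$ define $t_n^m$ by $W_mE_\rho(t_n^m)=n$. On $\Surv$ we have
\begin{equation}\label{eq:tnm}
\sup_n|t_n^m-t_n|\le C|\log(W/W_m)|\to0\qquad\text{as }m\to\infty .
\end{equation}

The variable $W_m$ takes countably many values, and $t_n^m$ is deterministic on each event $\{W_m=y\}$ with $y>0$. Along a subsequence on which $t_n^m=k+\theta_k$ and $\theta_k\to\theta$, regular variation gives $\beta(n)/\beta(\rho^k)\to(yE_\rho(\theta))^{1/\alpha}$. Apply Proposition \ref{prop:det}, use the homogeneity of $\Lambda_*$, and sum over $y$. For fixed $m$ and bounded $\Theta$ we obtain
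\[
\ES\Big[\Theta\Big(e^{\ii s\cY(t_n^m)/\beta(n)}-e^{-(W/W_m)\Lambda_*(t_n^m,s)}\Big)\Big]\to0\qquad\text{as }n\to\infty .
\]
By \eqref{eq:tnm}, as $m\to\infty$ the second exponential approaches $e^{-\Lambda_*(t_n,s)}$ uniformly in $n$. It remains to prove that, for every $\eps>0$,
\begin{equation}\label{eq:Anscombe}
\lim_{m\to\infty}\limsup_{n\to\infty}\PS\big(|\cY(\tau_n)-\cY(t_n^m)|>\eps\beta(n)\big)=0 .
\end{equation}

Fix $\delta\in(0,1)$ and $K\in\N$, and put $n'=N(t_n^m)$. Let $\mathcal E\subseteq\Surv$ be the event on which
\begin{itemize}\setlength\itemsep{0em}
\item $|\tau_n-t_n^m|\le\delta$, and both times are within distance $K$ of $\log_\rho n$;
\item $|n-n'|$, $\|D(n)-n\ru\|$ and $\|D(n')-n\ru\|$ are at most $\delta n$.
\end{itemize}
By Lemma \ref{lem:lln} and \eqref{eq:tnm}, $\limsup_m\limsup_n\PS(\mathcal E^c)$ tends to $0$ as $K\to\infty$, uniformly in $\delta$. We treat the three parts of $\cY$ on $\mathcal E$ separately.

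\textit{The random walks.} The difference $|\ra M(n)-\ra M(n')|$ is at most the sum over $i$ of the oscillations of $\ra S_i$ on the deterministic intervals $[n\ru_i-\delta n,n\ru_i+\delta n]$. By \Dom{\alpha} and Etemadi's maximal inequality, $\max_{j\le n}|\ra S_i(j)|/b(n)$ is tight. Also $b(2\delta n)/b(n)\to(2\delta)^{1/\alpha}$. So the probability that this sum exceeds $\eps b(n)/3$ vanishes as $n\to\infty$ and then $\delta\to0$.

\textit{The sampling error.} Let $m_k$ and $m_k'$ be the numbers of draws of round $k$ among the first $n$ and the first $n'$ draws. Both are $\F_k$-measurable for $k\ge m$, and $H(n)-H(n')=\sum_k(H_k(m_k)-H_k(m_k'))$. On $\mathcal E$ we have $|m_k-m_k'|\le\delta n$, and only indices with $|k-\log_\rho n|\le K+1$ contribute. For large $n$, \eqref{eq:hyper} gives
\[
\E\big[\|H(n)-H(n')\|;\,\mathcal E\big]\le(2K+3)\sqrt{\delta n}.
\]

\textit{The piecewise linear part.} On $\mathcal E$,
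\[
|R(\tau_n)-R(t_n^m)|\le|\tau_n-t_n^m|\max_{|k-\log_\rho n|\le K+1}|R(k+1)-R(k)| .
\]
Here $R(k)=\cY(k)-\ra M(N_k)=O_\Prob(\beta(\rho^k))$, by Proposition \ref{prop:det} and the maximal inequality used above. So the maximum is $O_\Prob(\beta(n))$, and it depends neither on $m$ nor on $\delta$.

For large $n$ we have $\sqrt n\le b(n)\le\beta(n)$. Letting $n\to\infty$, $m\to\infty$, $\delta\to0$ and $K\to\infty$, in this order, we obtain \eqref{eq:Anscombe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
In case i), \Mom{p} holds for $p=\log\rho/\log\ga<2$, and Proposition \ref{prop:as} applies. In case ii) we are in setting (b) with $\ell=d$. By \eqref{eq:Fprime} and Lemma \ref{lem:bl}, $F(\tau_n)=O(n^{1/\alpha}(\log n)^d)=o(b_d(n))$. In case iii) we are in setting (a), and $F(\tau_n)=o(b(n))$. In both cases the convergence follows from Theorem \ref{thm:general}.

In case iii) all $\rw A^r\pi^+$ are rigid. Modulo rigid vectors we therefore have, for $\theta\in[0,1)$,
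\begin{equation}\label{eq:kappasmall}
\kappa(\theta,y)=\begin{cases}\ra1_{\{y<\theta\}},&y\ge0,\\ \ra+\sum_{r=0}^{k-1}\rw A^r+\theta\rw A^k,&\fl y=-k-1,\ k\ge0 .\end{cases}
\end{equation}
The vectors on the right span $\cV$, for every $\theta$. Let $\cV_1=\{\rz\in\cV:\re\psi(\rz)=0\}$. This is the set of $\rz$ for which all limits in \Dom{\alpha} are degenerate, so it is a subspace containing the rigid vectors of $\cV$. If $\re\Lambda(\theta,1)=0$, then all vectors in \eqref{eq:kappasmall} lie in $\cV_1$, and so $\cV_1=\cV$.
\end{proof}

\begin{remark}\label{rem:nondeg}
The maps $\chi\mapsto\chi_\lambda$ are distinct characters of $\mathbb G$. Hence the law with exponent $\Lambda_d(x,\cdot)$ is degenerate if and only if $E_\lambda(x)\rw_{\lambda,d}\in\cV_1+\ii\cV_1$ for all $|\lambda|=\mu$. When the variance is infinite, we do not determine the smaller order of $X(n)$ in such degenerate cases. Likewise, Theorem \ref{thm:general} says nothing if a pair with $|\lambda|=\mu$ is active and \eqref{eq:div} fails. There we only obtain the leading term, from Theorem \ref{thm:stable} i).
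\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Part i) is in Proposition \ref{prop:as}. For the other parts apply Theorem \ref{thm:stable} with $\alpha=2$, $b(x)=\sqrt x$ and $\psi=q/2$. By \eqref{eq:bl} and the orthogonality of the characters $\chi_\lambda$,
\begin{equation}\label{eq:gausscrit}
b_\ell(n)^2\sim\frac{n(\log_\rho n)^{2\ell+1}}{2\ell+1},\qquad\Lambda_\ell(x,s)=\frac{s^2}2(2\ell+1)\sigma_\ell^2(x).
\end{equation}
With $\ell=d$ this gives ii). The formula in iii) follows from \eqref{eq:Lambda} and \eqref{eq:kappasmall}. If some vector of $\cV$ is not rigid, then $\sigma>0$ by Theorem \ref{thm:stable} iii). Otherwise $\sigma(0)=0$.
\end{proof}

\subsection{One normalization for all regimes}\label{sec:uni}

Assume \Mom2, take $\alpha=2$ and $b(x)=\sqrt x$, and define for $x\ge0$
\begin{equation}\label{eq:V}
V(x)=\frac1{E_\rho(x)}\Big(\int_0^\infty\rho^{\fl y}q\big(\kappa(x,y)\big)\,dy+\nu\rho^{\fl x}\{x\}(1-\{x\})\Big).
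\end{equation}
The seminorms $\sqrt q$ and $\|\cdot\|_*$ have the same kernel, so they are equivalent on $\cV$. By Lemma \ref{lem:kernel} i), $V$ is finite and continuous.

\begin{lemma}\label{lem:pos}
If some vector of $\cV$ is not rigid, then $\liminf_{x\to\infty}V(x)>0$.
\end{lemma}
\begin{proof}
For $\theta\in[0,1]$,
\[
E_\rho(\theta)V(k+\theta)=\int_{-k}^\infty\rho^{\fl y}q(\kappa(\theta,y))\,dy+\nu\theta(1-\theta).
\]
This is continuous in $\theta$ and nondecreasing in $k$. By compactness, it suffices to exclude that $V(k+\theta)=0$ for some $\theta\in[0,1)$ and all $k$.

If this happens with $\theta>0$, then $\nu=0$. Hence $\rw=0$, $g=0$, $\cV=\R\ra$ and $q(\ra)=0$, a contradiction. If it happens with $\theta=0$, then $\ra1_{\{r\ge0\}}+g(r)$ is rigid for every $r\in\Z$. Taking differences, we see that $\rw A^r(I-\pi^+)$ is rigid for $r\ge0$, and that $\rw A^r\pi^+$ is rigid for $r\le-2$. By the Cayley--Hamilton theorem the latter extends to all $r\in\Z$. So all $\rw A^r$ with $r\geq0$ are rigid, and so are $g(0)$ and $\ra$. This is again a contradiction.
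\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
The statements about $\hat\tau_n$ and $t_n$ follow from the first one by Proposition \ref{prop:clock} and Lemma \ref{lem:pos}. For the first one we use the alternative stated after Lemma \ref{lem:atoms}.

\textbf{Case 1: $W$ has no atoms under $\PS$.}
If no pair with $|\lambda|=\sqrt\rho$ is active, then $V(x)-2\Lambda(x,1)\to0$ as $x\to\infty$. The claim follows from Theorem \ref{thm:general} and Lemma \ref{lem:pos}.

Otherwise let $\ell$ be the largest $r$ among these active pairs. For $|z|=1$ and $z\ne1$ we have $\sum_{j\le k}j^{2\ell}z^j=o(k^{2\ell+1})$. So Lemma \ref{lem:kernel} gives $x^{-2\ell-1}V(x)-\sigma_\ell^2(x)\to0$. Pass to a subsequence on which $\{\log_\rho n\}$ converges. The function $\sigma_\ell$ has at most one zero per period, and $t_\infty$ has no atoms. Hence $V(t_n)/(\log_\rho n)^{2\ell+1}\to\sigma_\ell^2(t_\infty)>0$, $\PS$-almost surely. The stable convergence in Theorem \ref{thm:general} and \eqref{eq:gausscrit} give the claim.

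\textbf{Case 2: $W$ is constant and $L$ is bounded.}
Now $t_n$ is deterministic. Setting (b) holds with $\ell=J$, and the three estimates in the proof of \eqref{eq:Anscombe} apply with $t_n$ in place of $t_n^m$. The first two give errors $o_\Prob(\sqrt n)$. So does the third, because $\tau_n-t_n=O(n^{-\eps})$ by Proposition \ref{prop:clock}. By Lemma \ref{lem:pos} it remains to prove that $\cY(t_n)/\beta_n$ tends to $\cN(0,1)$, where $\beta_n^2=nV(t_n)$.

Write $t_n=k+\theta$, and note that $\beta_n^2\ge c\rho^k$. For $l\ne k$ put $p_l=W\rho^lq(\kappa(t_n,l))/\beta_n^2$, and let $p_k=1-\sum_{l\ne k}p_l$. Since $n=WE_\rho(t_n)$, the number $p_k$ is the share of round $k$ in \eqref{eq:V}, including the term with $\nu$.

We claim that $p_l\to0$ for each fixed $l$. By Lemma \ref{lem:kernel} ii),
\[
\rho^{-j/2}\kappa(t_n,k-j)=P(j)+O(e^{-\eps j}),
\]
where $P$ is a combination, with vector coefficients, of the functions $(j/k)^r(\lambda/\sqrt\rho)^j$ with $|\lambda|=\sqrt\rho$ and $r\le J$. These functions are bounded by $1$ on $\{1,\dots,k\}$. Their Gram matrix for the uniform law on this set converges to a block diagonal matrix whose blocks are Hilbert matrices, and this limit is positive definite. Therefore, for large $k$,
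\[
\max_{j\le k}q(P(j))\le\frac Ck\sum_{j\le k}q(P(j))\le\frac Ck\,\rho^{-k}\beta_n^2 .
\]
It follows that $p_l\le C/k+Ce^{-2\eps(k-l)}$ for $l<k$, which proves the claim.

Now argue as in Proposition \ref{prop:det}, with the norming $\beta_n$. In \eqref{eq:phil} we have $q(\rz_l)=s^2p_l/(W\rho^l)$, which tends to $0$ uniformly in $l$. We use the expansion
\begin{equation}\label{eq:taylor}
\log\varphi_i(\rz)=-\tfrac12\Var[\rz L^{(i)}]+o(q(\rz))\qquad\text{as }q(\rz)\to0 .
\end{equation}
Together with \eqref{eq:KS} and the claim, it gives $\prod_{l\ne k}\phi_l=e^{-s^2(1-p_k)/2}+o(1)$. Along subsequences on which $\theta$ and the bounded ratio $\rho^{k/2}/\beta_n$ converge, the computation for round $k$ gives $\phi_k=e^{-s^2p_k/2}+o(1)$. Hence $\prod_l\phi_l\to e^{-s^2/2}$, and Lemma \ref{lem:cond} finishes the proof.
\end{proof}

\subsection{Necessity of the conditions}\label{sec:iff}

\begin{proof}[Proof of Theorem \ref{thm:iff} i)]
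Under the stated conditions we are in setting (a) with $b(x)=\sqrt x$, and $F(\tau_n)=O(\sqrt n)$ by \eqref{eq:Fprime}. So tightness follows from Theorem \ref{thm:general}. Conversely, assume that $X(n)/\sqrt n$ is tight.

\textbf{Step 1: a uniform draw of round $k$.}
Let $U$ be uniform on $[0,1)$ and independent of the urn process, and put $n_k=N(k+U)$. Given the process, $n_k$ is uniform on $\{N_k,\dots,N_{k+1}-1\}$. For the event $\mathcal E_k=\{|Z_k|\ge\rho^k/K,\ N_{k+1}\le K\rho^k\}$ and $k\ge1$ we get
\begin{align*}
\PS\big(\mathcal E_k,\ |X(n_k)|>y\rho^{k/2}\big)&\le K\rho^{-k}\sum_{1\le n\le K\rho^k}\PS\big(|X(n)|>y\rho^{k/2}\big)\\
&\le K^2\sup_{n\ge1}\PS\big(|X(n)|>y\sqrt{n/K}\big).
\end{align*}
By \eqref{eq:KS}, $\sup_k\PS(\mathcal E_k^c)\to0$ as $K\to\infty$. Hence $X(n_k)=O_\Prob(\rho^{k/2})$.

\textbf{Step 2: the direction $\ra$.}
Condition on $\F_k$, on $U$ and on the order of the colors in round $k$. Then $X(n_k)$ is a constant plus a sum of independent variables, $D_i(n_k)-D_i(N_k)$ of which are copies of $\ra L^{(i)}$. On $\Surv$ this number is asymptotic to $UW\ru_i\rho^k$. Suppose that $\ra L^{(i)}$ has infinite variance. Then by \eqref{eq:Esseen} the conditional probability of $|X(n_k)|\le y\rho^{k/2}$ tends to $0$ on $\Surv$, for every $y$. Since the events $\{Z_k\ne0\}\in\F_k$ decrease to $\Surv$, this contradicts Step 1. So every $\ra L^{(i)}$ has finite variance.

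\textbf{Step 3: the directions $\rw A^r$.}
By \eqref{eq:basic},
\[
X(n_k)=X(N_k)+\frac{\fl{U|Z_k|}}{|Z_k|}\,\rw Z_k+\rw H(n_k)+\ra\big(M(n_k)-M(N_k)\big).
\]
The last two terms are $O_\Prob(\rho^{k/2})$, by \eqref{eq:hyper} and Step 2. Hence so is the sum of the first two. Given the urn process, that sum lies in $[-y\rho^{k/2},y\rho^{k/2}]$ with probability at most $2y\rho^{k/2}/|\rw Z_k|+1/|Z_k|$. It follows that $\rw Z_k=O_\Prob(\rho^{k/2})$.

Now let $\rz$ be any real row vector with $\rz Z_k=O_\Prob(\rho^{k/2})$. The argument of Step 2, applied to $\rz Z_{k+1}$ given $\F_k$, shows that every $\rz L^{(i)}$ has finite variance. Then $\rz\xi_k=O_\Prob(\rho^{k/2})$, and so $\rz AZ_k=\rz Z_{k+1}-\rz\xi_k=O_\Prob(\rho^{k/2})$. By induction, \Mom2 holds and
\begin{equation}\label{eq:tightZ}
\rw_{\lambda,r}Z_k=O_\Prob(\rho^{k/2})\qquad\text{for all pairs }(\lambda,r).
\end{equation}

\textbf{Step 4: the spectrum.}
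Let $(\lambda,r)$ be visible with $|\lambda|\ge\sqrt\rho$, and let $r$ be maximal for this $\lambda$. For every $j$,
\begin{equation}\label{eq:rec}
\rw_{\lambda,j}Z_{k+1}=\lambda\rw_{\lambda,j}Z_k+\rw_{\lambda,j+1}Z_k+\rw_{\lambda,j}\xi_k .
\end{equation}
By downward induction, $\rw_{\lambda,j}Z_k=0$ for $j>r$. Hence
\[
Y_k:=\lambda^{-k}\rw_{\lambda,r}Z_k=\rw_{\lambda,r}Z_0+\sum_{l=0}^{k-1}\lambda^{-l-1}\rw_{\lambda,r}\xi_l .
\]
If $|\lambda|>\sqrt\rho$, then $Y_k$ has a nonzero limit $\PS$-almost surely, by Lemmas \ref{lem:series} and \ref{lem:atoms}. This contradicts \eqref{eq:tightZ}. So $|\lambda|=\sqrt\rho$, and $(Y_k)$ is tight.

Suppose that $(\lambda,r)$ is active. We have $q(\re\rz)+q(\operatorname{Im}\rz)=q(\rz)$. So, taking for $\rz_l$ either the real parts or the imaginary parts of $\lambda^{-l-1}\rw_{\lambda,r}$, we can arrange that $k^{-1}\sum_{l<k}\rho^lq(\rz_l)\to c>0$ along a subsequence. By \eqref{eq:taylor}, \eqref{eq:KS} and Lemma \ref{lem:cond},
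\[
\ES\exp\Big(\ii k^{-1/2}\sum_{l<k}\rz_l\xi_l\Big)\to\ES e^{-cW/2}<1 .
\]
This contradicts the tightness of $(Y_k)$.

Hence $(\lambda,r)$ is not active, and $Y_k=Y_0\ne0$ for all $k$. If $r\ge1$, then \eqref{eq:rec} gives
\[
\lambda^{-k}\rw_{\lambda,r-1}Z_k=\frac{kY_0}\lambda+\rw_{\lambda,r-1}Z_0+\sum_{l=0}^{k-1}\lambda^{-l-1}\rw_{\lambda,r-1}\xi_l .
\]
The last sum has second moment $O(k)$, so this contradicts \eqref{eq:tightZ}. Thus $r=0$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff} ii)]
Suppose that \Mom{p} holds. If $\ga<\rho^{1/p}$, then $X(n)=o(n^{1/p})$ by Proposition \ref{prop:as}. Otherwise Theorem \ref{thm:tri} i) applies and gives the exact order of $X(n)$. So it only remains to deduce \Mom{p} from $X(n)=O(n^{1/p})$.

At the $m$-th draw of color $i$, the sequence $X$ changes by $\ra L^{(i)}_m-\rho\ra\ru$. On $\Surv$ this draw happens at a time asymptotic to $m/\ru_i$. So $\ra L_m^{(i)}=O(m^{1/p})$ with positive probability, and the second Borel--Cantelli lemma gives $\E|\ra L^{(i)}|^p<\infty$. By \eqref{eq:basic} and Lemma \ref{lem:series},
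\[
\rw Z_k=X(N_{k+1})-X(N_k)-\ra\xi_k=O(\rho^{k/p}),\qquad\PS\text{-almost surely}.
\]

Let $\rz$ be any real row vector with $\rz Z_k=O(\rho^{k/p})$, $\PS$-almost surely. Choose $K$ so that, with positive $\PS$-probability, none of the events $\mathcal E_k=\{|\rz Z_{k+1}|>K\rho^{k/p}\}$ occurs. By the conditional Borel--Cantelli lemma, $\sum_k\Prob(\mathcal E_k\mid\F_k)<\infty$ with positive $\PS$-probability. Let $\tilde Y$ be the symmetrization of $\rz L^{(i)}$. The symmetrization inequality and L\'evy's inequality for the largest summand give
\[
\Prob(\mathcal E_k\mid\F_k)\ge\tfrac14\Big(1-\exp\big(-Z_k^i\,\Prob(|\tilde Y|>2K\rho^{k/p})\big)\Big).
\]
By \eqref{eq:KS}, $\sum_k\rho^k\Prob(|\tilde Y|>2K\rho^{k/p})<\infty$. This means that $\E|\rz L^{(i)}|^p<\infty$. Lemma \ref{lem:series} now gives $\rz AZ_k=\rz Z_{k+1}-\rz\xi_k=O(\rho^{k/p})$. Induction, starting from $\rz=\rw$, proves \Mom{p}.
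\end{proof}

\appendix
\section{An example with eigenvalue $-\sqrt\rho$}\label{app:A}

Let $J=2$ and $Z_0=\mathrm e_1$. Each drawn ball produces four balls. With probability $1/2$ all four have the other color, and with probability $1/2$ there are two of each color. Then
\[
A=\begin{pmatrix}1&3\\3&1\end{pmatrix},\qquad\rho=4,\qquad\ru=(\tfrac12,\tfrac12)^\top,\qquad W=1,
\]
and the second eigenvalue is $-2=-\sqrt\rho$. For $\ra=(1,0)$ we have $X(n)=B_1(n)-2n$, $\rw=(-1,1)$ and $\rw A=-2\rw$. Moreover $q(\rw)=4$ and $q(\ra)=\nu=1$. Theorem \ref{thm:tri} ii) applies with $d=0$ and
\[
\sigma_0^2(\theta)=\frac{(\theta-1/3)^2}{\theta+1/3},\qquad 0\le\theta\le1 .
\]
At the ends of the rounds, $n=(4^k-1)/3$, the ratio $X(n)/\sqrt{n\log_4n}$ tends in distribution to $\cN(0,1/3)$. Along $n=\fl{2\cdot4^k/3}$ we have $t_n=k+1/3+O(4^{-k})$, and the same ratio tends to $0$ in probability.

This example satisfies the hypotheses of \cite[Theorem 1.2 ii)]{KS}. A continuous, positive, periodic function is bounded away from zero, so no such function can normalize $X(n)$ as stated there. The source of the discrepancy is the proof of \cite[Proposition 4.5]{KS}, which takes the eigenvalues of modulus $\sqrt\rho$ to be nonreal.

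Theorem \ref{thm:uni} gives the correct order along the second subsequence. Here $F(x)=\rw Z_0\,(E_{-2}(x)+1/3)$, so $F(t_n)$ stays bounded. For $r\ge0$ we have $g(r+1/3)=\rw/3$, and $q(\ra+\rw/3)=1/9$. Hence
\[
V(t_n)\to\frac32\Big(\frac13+\frac29+\frac1{27}\Big)=\frac89,\qquad\text{and}\qquad\frac{B_1(n)-2n}{\sqrt n}\xrightarrow{\ \mathrm d\ }\cN(0,8/9).
\]

\section{Conditional characteristic functions}\label{app:B}

The following is a form of the principle of conditioning; see Jakubowski \cite{Jak}. We include the standard proof.

\begin{lemma}\label{lem:cond}
Let $\eta_{n,l}$ be real and $\F_{l+1}$-measurable, and put $\phi_{n,l}=\E[e^{\ii\eta_{n,l}}\mid\F_l]$. Suppose that $Y_n=\sum_{l\ge0}\eta_{n,l}$ and $\Pi_n=\prod_{l\ge0}\phi_{n,l}$ converge almost surely for each $n$. Suppose also that, in probability, $\eta_{n,l}\to0$ for each $l$ and $\Pi_n\to\Pi$, where $\Pi\ne0$ almost surely. Then $\E[\Theta e^{\ii Y_n}]\to\E[\Theta\Pi]$ for every bounded random variable $\Theta$.
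\end{lemma}
\begin{proof}
Fix $\delta\in(0,1)$, and consider the stopping time $T=\inf\{m:\prod_{l\le m}|\phi_{n,l}|<\delta\}$. The process
\[
Q_{n,m}=\prod_{l<m\wedge T}e^{\ii\eta_{n,l}}/\phi_{n,l},\qquad m\ge0,
\]
is a martingale bounded by $1/\delta$. Let $Q_n$ be its limit. For fixed $m$ we have $Q_{n,m}\to1$ in probability as $n\to\infty$. Hence $\E[\Theta Q_n]\to\E\Theta$ for bounded $\F_m$-measurable $\Theta$. By conditioning on $\F_\infty$ and approximating in $\mathcal L^1$, this extends to all bounded $\Theta$.

On $\{|\Pi_n|\ge\delta\}$ we have $e^{\ii Y_n}=Q_n\Pi_n$. Applying the above to $\Theta\,\Pi\,1_{\{|\Pi|>2\delta\}}$, we obtain
\[
\E\big[\Theta e^{\ii Y_n};\,|\Pi|>2\delta\big]\to\E\big[\Theta\Pi;\,|\Pi|>2\delta\big].
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
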